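\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Equiangular lines and short dual vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the relative bound for equiangular lines by a term that accounts for short vectors of the dual lattice. It follows that a system in $\R^d$, each of whose vectors splits off a dual vector of squared length $o(\sqrt d)$, has at most $(2/9+o(1))d^2$ lines. Thus de Caen's construction is asymptotically optimal, over all angles, in a class containing the systems obtained from block designs and from mutually unbiased bases. Within this class we determine the asymptotic maximum for the angles $1/(2^t+1)$ in dimensions of order $4^t$. We also bound the minimum of the dual lattice of a regular two-graph. The asymptotic problem for unrestricted systems remains open.
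\end{abstract}
\subjclass[2010]{Primary 05B20, secondary 05B40}
\maketitle

{\bf Keywords and phrases.} {\it Equiangular lines, Dual lattice, Relative bound, Two-graph}

\section{Introduction}
A system of $n$ distinct lines through the origin of $\R^d$ is \emph{equiangular} with \emph{common angle} $1/a$, where $a>1$, if the lines are spanned by vectors $v_1,\hdots,v_n$ satisfying
\[\ip{v_i}{v_i}=a,\qquad \ip{v_i}{v_j}=\pm1\quad(i\neq j).\]
We keep this normalization throughout. The Gram matrix of the vectors is then $G=S+aI$, where $S$ is a \emph{Seidel matrix}. We write $N(d)$ for the largest size of an equiangular line system in $\R^d$.

Gerzon proved that $N(d)\leq d(d+1)/2$, and Lemmens and Seidel \cite{LS} gave systems of size proportional to $d^{3/2}$. De Caen \cite{DC} found $2(d+1)^2/9$ lines for infinitely many $d$. Greaves, Koolen, Munemasa, and Sz\"oll\H{o}si \cite{GKMS} extended his construction, obtained $N(d)\geq 32d^2/1089$ for all $d$, and asked whether these constants can be brought closer to $1/2$. Since then the problem has been solved asymptotically for a fixed angle \cite{JTYZZ}, and the last open values of $N(d)$ with $d\leq41$ have been found \cite{DLY1,GPZ}. To our knowledge the three constants have not moved.

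The constructions of \cite{LS,DC,GKMS} share an arithmetic feature: each vector has an entry $\pm1$ in some coordinate on which all of the vectors are integral. We study a coordinate-free generalization of this property. Let
\[L^*:=\{e\in\mathrm{span}(v_1,\hdots,v_n)\colon \ip{e}{v_j}\in\Z\text{ for all }j\}.\]
When $a$ is an integer, this is the dual of the lattice generated by the $v_j$. Given $w\geq1$, we call the $i$th line \emph{$w$-split} if
\[v_i=e+f,\qquad e\in L^*,\qquad 0<|e|^2\leq w,\qquad \ip{e}{f}\geq0\]
for some $e$ and $f$. A system is \emph{$w$-split} if all of its lines are. Our main result shows that every $w$-split system satisfies
\begin{equation}\label{intro}
n\leq a^2\max\{d-a^2,0\}+10awd\qquad\text{and}\qquad n\leq\frac29d^2+15wd^{3/2}.
\end{equation}
No symmetry or block structure is assumed, and the angle is arbitrary. For bounded $w$ the first inequality gives $n=O(d^{3/2})$ when $d\leq a^2$ (see Corollary~\ref{threehalves}). The second shows that de Caen's constant is best possible whenever $w=o(\sqrt d)$.

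\begin{rem}
This falls short of answering the question of \cite{GKMS}: the bounds on $N(d)$ itself are not improved. What we prove is that a construction beating $2/9$ must leave a positive proportion of its lines unsplit, even when $w$ is a small constant multiple of $\sqrt d$.
\end{rem}

Our analytic tool is Balla's method of projection in the Frobenius inner product \cite{B} (see also \cite{GY}). The comparison of second and fourth moments of a dual vector comes from the work of Bannai, Munemasa, and Venkov \cite{BMV} and of Nebe and Venkov \cite{NV} on tight spherical designs. Dual vectors of length $1$ also appear in the determination of $N(18)$ in \cite{DLY1}. The closest earlier work known to us is that of Djaljapayan, Liao, and Yu \cite{DLY2}, who obtain proportional gaps below Gerzon's bound under congruence or covering hypotheses. The new step here is Proposition~\ref{key}, which converts short dual vectors into additional dimensions at the optimal rate.

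The paper is organized as follows. In Section~\ref{s2} we recall the classical bounds and give examples of split systems. Section~\ref{s3} contains three estimates on Gram matrices. In Section~\ref{s4} we prove an inequality valid for every equiangular line system, and deduce \eqref{intro}. In Section~\ref{s5} we show that it is asymptotically sharp. In Section~\ref{s6} we give an exact bound for regular two-graphs.

\section{Large sets of equiangular lines}\label{s2}
In this section we fix notation and recall the earlier results that we need. The upper bounds on the number of lines proved below are nondecreasing in $d$, so we assume from now on that $v_1,\hdots,v_n$ span $\R^d$. We write $J$ for the all-ones matrix and $\lambda$ for the largest eigenvalue of $G$, and we put
\[k:=a^2-1,\qquad h:=n+k.\]
Then $\tr G=na$ and $\tr G^2=nh$. Since $G$ has $d$ nonzero eigenvalues, the Cauchy--Schwarz inequality gives the \emph{relative bound} of Van Lint and Seidel \cite{vLS} in the form
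\begin{equation}\label{rel}
d\geq na^2/h.
\end{equation}

\begin{theorem}[Neumann, see \cite{LS}]\label{neumann}
If $n>2d$, then $a$ is an odd integer.
\end{theorem}

Inequality \eqref{rel} can be written as $a^2(n-d)\leq d(n-1)$. Together with Theorem~\ref{neumann}, this shows that
\begin{equation}\label{large}
n>2d\quad\Longrightarrow\quad a\geq3,\quad a^2<2d,\quad n\geq11,\quad h<2n.
\end{equation}

The next result is due to de Caen \cite{DC} in the case $j=m/2$.

\begin{theorem}[see \mbox{\cite[Section~2]{GKMS}}]\label{mub}
Let $t\geq1$, $m=4^t$, and $1\leq j\leq m/2$. There are $mj$ equiangular lines in $\R^{m+j-1}$ with $a=2^t+1$ and $G=G_0+I_j\otimes J_m$. Here $G_0$ is the Gram matrix of $j$ mutually unbiased bases of $\R^m$, scaled to squared length $2^t$.
\end{theorem}

The following lemma gives a convenient test for splitting.

\begin{lemma}\label{summand}
Suppose that $G=G_0+C$, where $G_0$ and $C$ are positive semi-definite, $C$ has integer entries, and $1\leq C_{ii}\leq w$ for all $i$. Then the system is $w$-split.
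\end{lemma}
\begin{proof}
Let $V$ be the $d\times n$ matrix with columns $v_i$. Since $0\preceq C\preceq V^TV$, we have $\ker V\subseteq\ker C$. Hence $C=V^TPV$ for a symmetric matrix $P$, and $0\preceq P\preceq I$ because $V$ is surjective. Put $e:=Pv_i$. Then $\ip{e}{v_j}=C_{ij}$, so $e$ is a nonzero element of $L^*$. As $P^2\preceq P$, we have $|e|^2\leq\ip{e}{v_i}=C_{ii}\leq w$.
\end{proof}

\begin{example}\label{ex1}
The systems of Theorem~\ref{mub} are $1$-split, with $C=I_j\otimes J_m$. So are the extremal systems with a fixed angle constructed in \cite{JTYZZ}, for which one can take $C=J$.
\end{example}

\begin{example}\label{ex2}
Any system whose vectors $v_i$ lie in some $\Z^D$ is $1$-split. Indeed, choose a coordinate in which $v_i$ is nonzero, and project the corresponding unit vector, with the appropriate sign, onto the span of the system. This covers the systems obtained by placing rows of a Hadamard matrix on the blocks of a design \cite{FMT,GS,LS}.
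\end{example}

\section{Some structural results on Gram matrices}\label{s3}
The first two lemmas of this section are forms of estimates of Balla \cite{B}. We include proofs in the normalization that we need.

\begin{lemma}[cf.\ \cite{B}]\label{bessel}
Let $A$ be a real symmetric matrix of order $d$, and put $t_i:=v_i^TAv_i$. Then
\[\sum_{i=1}^nt_i^2-\frac1h\Bigl(\sum_{i=1}^nt_i\Bigr)^2\leq k\tr A^2.\]
\end{lemma}
\begin{proof}
In the trace inner product, the matrices $v_iv_i^T$ have Gram matrix $kI+J$, whose inverse is $(I-J/h)/k$. The orthogonal projection of $A$ onto their span therefore has squared norm $t^T(I-J/h)t/k$. This is at most $\tr A^2$.
\end{proof}

\begin{lemma}[cf.\ \cite{B}]\label{top}
Assume that $n>2d$. Then
\begin{enumerate}[$($a$)$]
\item $\lambda\leq 5ad/2$;
\item $n\leq a^4/2+5ad$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be a unit eigenvector of $\sum_iv_iv_i^T$ with eigenvalue $\lambda$, and put $c_i:=\ip{u}{v_i}$, so that $\sum_ic_i^2=\lambda$. Fix $j$ and let $A:=(uv_j^T+v_ju^T)/2$. Then $t_i=c_iG_{ij}$, and
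\[\sum_it_i=\lambda c_j,\qquad\sum_it_i^2=\lambda+kc_j^2,\qquad\tr A^2=(a+c_j^2)/2.\]
Applying Lemma~\ref{bessel} and summing over $j$ gives $n\lambda+k\lambda-\lambda^3/h\leq k(na+\lambda)/2$. In particular,
\begin{equation}\label{cubic}
\lambda(nh-\lambda^2)\leq kanh/2.
\end{equation}
The absolute row sums of $G$ show that $\lambda\leq n+a-1$. Hence the remaining eigenvalues of $G$ have sum at least $(n-1)(a-1)$. Fewer than $d$ of them are nonzero, and their squares have sum $nh-\lambda^2$. Thus $nh-\lambda^2\geq(n-1)^2(a-1)^2/d$. By \eqref{cubic} and \eqref{large},
\[\lambda\leq\frac{ad}2\cdot\frac{a+1}{a-1}\cdot\frac{nh}{(n-1)^2}\leq\frac{ad}2\cdot2\cdot2\Bigl(\frac{11}{10}\Bigr)^2<\frac{5ad}2,\]
which is part~(a).

Next, $\tr G^2\leq\lambda\tr G$ gives $\lambda\geq h/a$. Inserting this in the first factor of \eqref{cubic}, we find that $h\leq ka^2/2+\lambda^2/n$. Since $\lambda<2n$, part~(a) gives $\lambda^2/n\leq5ad$, and part~(b) follows.
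\end{proof}

The integrality of dual vectors enters only through the next lemma.

\begin{lemma}\label{dual}
Let $e\in L^*$ and put $T:=\sum_j\ip{e}{v_j}^2$. Then
\[\sum_j|\ip{e}{v_j}|\leq T\leq\lambda|e|^2\qquad\text{and}\qquad T\Bigl(1-\frac Th\Bigr)\leq k|e|^4.\]
\end{lemma}
\begin{proof}
Every integer $z$ satisfies $|z|\leq z^2\leq z^4$. The first inequality is now immediate, and the second holds because $\lambda$ is the largest eigenvalue of $\sum_jv_jv_j^T$. For the third, apply Lemma~\ref{bessel} to $A=ee^T$, and note that $\sum_jt_j^2\geq\sum_jt_j=T$.
\end{proof}

\section{A relative bound with dual vectors}\label{s4}
In this section we prove the main result. We state it for arbitrary systems, by measuring how close each line is to being split. Fix $w\geq1$ and define
\[\rho_i:=\max_{\substack{e\in L^*\\0<|e|^2\leq w}}\min\left\{1,\frac{\ip{e}{v_i}^2}{|e|^4}\right\},\qquad R:=\sum_{i=1}^n\rho_i,\]
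with $\rho_i:=0$ if there is no such $e$. The maximum is over a finite set, since $L^*$ is discrete. The $i$th line is $w$-split if and only if $\rho_i=1$. In particular $R=n$ for a $w$-split system.

The relative bound \eqref{rel} can be obtained by approximating the orthogonal projection onto the row space of $G$ by a multiple of $G$. By Lemma~\ref{dual}, a short dual vector gives a sparse element of that row space. Such an element is nearly orthogonal to the rows of $G$, so it can be used to improve the approximation.

\begin{proposition}\label{key}
Every equiangular line system satisfies
\[d\geq\frac{na^2}h+\frac{R-\lambda w-2a^2}k-2aw.\]
\end{proposition}
\begin{proof}
If $\lambda w\geq h$, then $R\leq n<\lambda w$ and the claim follows from \eqref{rel}. So assume that $\lambda w<h$, and put $K:=k/(1-\lambda w/h)\geq k$. By Lemma~\ref{dual}, every $e\in L^*$ with $|e|^2\leq w$ satisfies
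\begin{equation}\label{sparse}
\sum_j|\ip{e}{v_j}|\leq\sum_j\ip{e}{v_j}^2\leq K|e|^4.
\end{equation}

We define an $n\times n$ matrix $Z$ row by row. If $\rho_i=0$, then the $i$th row is zero. Otherwise choose a vector $e_i$ attaining the maximum in the definition of $\rho_i$, and put
\[Z_{ij}:=\rho_i\frac{\ip{e_i}{v_j}}{\ip{e_i}{v_i}}.\]
In both cases $Z_{ii}=\rho_i$. In the second case we have $|e_i|^2/|\ip{e_i}{v_i}|\leq\rho_i^{-1/2}$, so \eqref{sparse} yields
\[\sum_jZ_{ij}^2\leq K\rho_i,\qquad\sum_j|Z_{ij}|\leq K|e_i|^2\sqrt{\rho_i}\leq Kw.\]
Write $\ip{X}{Y}:=\sum_{i,j}X_{ij}Y_{ij}$ and $\|X\|^2:=\ip XX$ for matrices. The off-diagonal entries of $G$ are $\pm1$, and hence
\begin{equation}\label{Z}
\tr Z=R,\qquad\|Z\|^2\leq KR,\qquad\ip GZ\leq n(a+Kw).
\end{equation}

Let $\Pi$ be the orthogonal projection of $\R^n$ onto the $d$-dimensional subspace
\[\{(\ip x{v_1},\hdots,\ip x{v_n})\colon x\in\R^d\},\]
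and put $M:=(a/h)G+Z/K$. Every row of $M$ lies in this subspace. Therefore $M\Pi=M$ and $\ip M\Pi=\tr M$. Expanding $\|\Pi-M\|^2\geq0$ and using \eqref{Z}, we obtain
\begin{align*}
d&\geq2\tr M-\|M\|^2\\
&=\frac{2na^2}h+\frac{2R}K-\frac{na^2}h-\frac{\|Z\|^2}{K^2}-\frac{2a}{hK}\ip GZ\\
&\geq\frac{na^2}h+\frac RK-\frac{2a^2}K-2aw,
\end{align*}
where the last step also uses $n<h$. Finally, $R<h$ gives $R/K\geq(R-\lambda w)/k$, and $K\geq k$ gives $2a^2/K\leq2a^2/k$.
\end{proof}

The following is the main result of the paper.

\begin{theorem}\label{main}
Let $w\geq1$. Every system of $n$ equiangular lines in $\R^d$ with common angle $1/a$ satisfies
\begin{equation}\label{m1}
R\leq a^2\max\{d-a^2,0\}+10awd.
\end{equation}
Moreover, if $R\geq\rho n$ for some $\rho$ with $0<\rho\leq1$, then
\begin{equation}\label{m2}
n\leq\frac{2d^2}{(2+\rho)^2}+\frac{15wd^{3/2}}\rho.
\end{equation}
In particular, a $w$-split system has at most $2d^2/9+15wd^{3/2}$ lines.
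\end{theorem}
The leading coefficient in \eqref{m2} runs from Gerzon's $1/2$, as $\rho\to0$, to de Caen's $2/9$ at $\rho=1$.
\begin{proof}
Both inequalities are trivial if $n\leq2d$, so we assume that $n>2d$ and use \eqref{large}. If $n\leq a^3$, then $R\leq a^3<2ad$ and \eqref{m1} holds. Otherwise $h>a^3$. Since $na^2/h=a^2-a^2k/h$, Proposition~\ref{key} gives
\[R\leq k(d-a^2)+\frac{a^2k^2}h+\lambda w+2awk+2a^2.\]
The first term is at most $a^2\max\{d-a^2,0\}$. By \eqref{large} and Lemma~\ref{top}(a), the other four are at most
\[2ad,\qquad\tfrac52awd,\qquad4awd,\qquad\tfrac43ad,\]
respectively. Their sum is less than $10awd$, which proves \eqref{m1}.

Now put $x:=a^2$. By Lemma~\ref{top}(b) and \eqref{m1},
\[n-\frac{10awd}\rho\leq\min\left\{\frac{x^2}2,\ \frac{x\max\{d-x,0\}}\rho\right\}.\]
The two functions on the right agree at $x_0:=2d/(2+\rho)$. The first is increasing, and the second is nonincreasing for $x\geq x_0$ because $x_0>d/2$. So their minimum is at most $x_0^2/2=2d^2/(2+\rho)^2$. Since $10a<10\sqrt{2d}<15\sqrt d$, we obtain \eqref{m2}.
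\end{proof}

We note some consequences.

\begin{corollary}\label{threehalves}
If $d\leq a^2$, then at most $15wd^{3/2}$ of the lines are $w$-split.
\end{corollary}
\begin{proof}
This is trivial if $n\leq2d$. Otherwise use \eqref{m1} and $a^2<2d$.
\end{proof}

\begin{corollary}\label{unsplit}
In any equiangular line system in $\R^d$, at most $2d^2/9+15wd^{3/2}$ of the lines are $w$-split.
\end{corollary}
\begin{proof}
The $w$-split lines form a $w$-split system. Indeed, projecting a vector $e$ onto their span preserves its inner products with their representatives and does not increase its length. Now apply Theorem~\ref{main}.
\end{proof}

\begin{corollary}[cf.\ \cite{DLY2}]\label{cover}
Suppose that each $v_i$ has a nonzero inner product with some $e\in L^*$ satisfying $|e|^2\leq w$. Then
\[n\leq\frac{2d^2}{(2+w^{-2})^2}+15w^3d^{3/2}.\]
\end{corollary}
\begin{proof}
A nonzero inner product with $e$ has absolute value at least $1$. Hence $\rho_i\geq w^{-2}$ for all $i$, and \eqref{m2} applies.
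\end{proof}

\section{Equiangular lines with common angle $1/(2^t+1)$}\label{s5}
In this section we show that both inequalities in \eqref{intro} are asymptotically sharp. Let $M_w(d)$ be the largest size of a $w$-split system in $\R^d$, and let $M_w(d,a)$ be the largest size of such a system with common angle $1/a$. Here the lines are not required to span $\R^d$. All implied constants are absolute.

\begin{theorem}\label{limsup}
If $w=w(d)\geq1$ satisfies $w=o(\sqrt d)$, then
\[\limsup_{d\to\infty}M_w(d)/d^2=2/9.\]
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{main}. For the lower bound take $j=m/2$ in Theorem~\ref{mub}, and use Example~\ref{ex1}.
\end{proof}

The systems of Theorem~\ref{mub} that use only a positive proportion of the bases are asymptotically optimal too.

\begin{theorem}\label{profile}
Let $a=2^t+1$ with $t\geq1$, let $d\geq a^2$, and let $w\geq1$. Then
\[M_w(d,a)=\min\{a^2(d-a^2),\ a^4/2\}+O(awd).\]
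\end{theorem}
\begin{proof}
The upper bound follows from \eqref{m1} and Lemma~\ref{top}(b), the case $n\leq2d$ being absorbed by the error term. For the lower bound put $m:=(a-1)^2$ and $j:=\min\{d-m+1,m/2\}$. Then $m\geq a^2-2a$ and $j\geq\min\{d-a^2,a^2/2\}-a$. So Theorem~\ref{mub} provides a $1$-split system in $\R^d$ with at least $\min\{a^2(d-a^2),a^4/2\}-O(a^3)$ lines, and $a^3\leq ad$.
\end{proof}

Next we show that the constant $32/1089$ is also best possible for split systems with these angles.

\begin{corollary}\label{liminf}
If $w=w(d)\geq1$ satisfies $w=o(\sqrt d)$, then
\[\liminf_{d\to\infty}\ \max_{t\geq1}M_w(d,2^t+1)/d^2=32/1089.\]
\end{corollary}
\begin{proof}
Let $m\geq16$ be a power of $4$. By Theorem~\ref{mub} there are $1$-split systems with $m^2/2$ lines for $3m/2\leq d\leq33m/8$, and with $4m(d-4m)$ lines for $33m/8\leq d\leq6m$. The ratio of the size to $d^2$ decreases on the first interval and increases on the second, and it equals $32/1089$ at $d=33m/8$. This proves the lower bound.

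For the upper bound take $d=33m/8$, and consider a $w$-split system with $n>2d$ and $a=2^t+1$. Since $a^2<2d$, either $a\leq\sqrt m+1$ or $a=2\sqrt m+1$. In the first case Lemma~\ref{top}(b) gives $n\leq m^2/2+O(m^{3/2})$. In the second case $d-a^2\leq m/8$, so \eqref{m1} gives $n\leq m^2/2+O(wm^{3/2})$. As $m^2/2=32d^2/1089$, the result follows.
\end{proof}

\section{Regular two-graphs}\label{s6}
Suppose now that $n>d$ and that $S$ has exactly two distinct eigenvalues, so that the system corresponds to a regular two-graph. Then equality holds in \eqref{rel}, and a single short dual vector already restricts the parameters. The next result extends to all regular two-graphs a moment argument used for tight designs in \cite{BMV,NV}.

\begin{theorem}\label{etf}
If $n>d$ and $S$ has exactly two distinct eigenvalues, then every nonzero $e\in L^*$ satisfies
\[|e|^2\geq\frac a{a^2-d+1}.\]
In particular, if $L^*$ contains a nonzero vector of length at most $1$, then $n\leq a^3+1$.
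\end{theorem}
\begin{proof}
Here $\sum_iv_iv_i^T=\lambda I$ with $\lambda=h/a$, and $a^2-d=a^2k/h$. Put $\mu:=|e|^2$. In Lemma~\ref{dual} we have $T=h\mu/a$, and therefore $h(a-\mu)\leq a^2k\mu$. Dividing by $h$ gives $a-\mu\leq(a^2-d)\mu$, which is the first claim. If $\mu\leq1$, then $a^2k/h\geq a-1$. Hence $h\leq a^2(a+1)$, that is, $n\leq a^3+1$.
\end{proof}

\begin{example}
On each line of the Fano plane place the four sign vectors of length $3$ whose entries have product $1$. This gives $28$ equiangular lines spanned by vectors of $\Z^7$, with $a=3$. Both bounds of Theorem~\ref{etf} are attained.
\end{example}

\begin{rem}
Splitting is not automatic. A system attaining Gerzon's bound has two Seidel eigenvalues and $d=a^2-2$, so by Theorem~\ref{etf} it has no nonzero dual vector of squared length below $a/3$. For instance, none of the $276$ lines in $\R^{23}$ is $1$-split.
\end{rem}

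Our results leave two routes to better lower bounds on $N(d)$. By Corollary~\ref{liminf}, improving $32/1089$ with split systems requires angles other than $1/(2^t+1)$. By Corollary~\ref{unsplit}, a system of $(2/9+\varepsilon)d^2$ lines, with $d$ large, must contain at least $\varepsilon d^2/2$ lines that are not $(\varepsilon\sqrt d/30)$-split. We do not know whether such systems exist in arbitrarily large dimensions.

\begin{thebibliography}{99}
\bibitem{B} I. Balla, Equiangular lines via matrix projection, arXiv:2110.15842.
\bibitem{BMV} E. Bannai, A. Munemasa, and B. Venkov, The nonexistence of certain tight spherical designs, \emph{St. Petersburg Math. J.} 16 (2005), 609--625.
\bibitem{DC} D. de Caen, Large equiangular sets of lines in Euclidean space, \emph{Electron. J. Combin.} 7 (2000), R55.
\bibitem{DLY1} V. Djaljapayan, Z.-Q. Liao, and W.-H. Yu, Real equiangular lines in dimensions 18--20 and sharp fixed-angle bounds, arXiv:2611.34855.
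\bibitem{DLY2} V. Djaljapayan, Z.-Q. Liao, and W.-H. Yu, Completion of equiangular line systems near the Gerzon bound, arXiv:2612.24102.
\bibitem{FMT} M. Fickus, D. G. Mixon, and J. C. Tremain, Steiner equiangular tight frames, \emph{Linear Algebra Appl.} 436 (2012), 1014--1027.
\bibitem{GY} A. Glazyrin and W.-H. Yu, Upper bounds for $s$-distance sets and equiangular lines, \emph{Adv. Math.} 330 (2018), 810--833.
\bibitem{GS} J.-M. Goethals and J. J. Seidel, Strongly regular graphs derived from combinatorial designs, \emph{Canad. J. Math.} 22 (1970), 597--614.
\bibitem{GKMS} G. Greaves, J. H. Koolen, A. Munemasa, and F. Sz\"oll\H{o}si, Equiangular lines in Euclidean spaces, \emph{J. Combin. Theory Ser. A} 138 (2016), 208--235; arXiv:1403.2155.
\bibitem{GPZ} G. Greaves, H. A. Phan, and H. Zhu, Equiangular lines in dimension 19 and the lattice of a Seidel matrix, arXiv:2612.07140.
\bibitem{JTYZZ} Z. Jiang, J. Tidor, Y. Yao, S. Zhang, and Y. Zhao, Equiangular lines with a fixed angle, \emph{Ann. of Math.} 194 (2021), 729--743.
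\bibitem{LS} P. W. H. Lemmens and J. J. Seidel, Equiangular lines, \emph{J. Algebra} 24 (1973), 494--512.
\bibitem{vLS} J. H. van Lint and J. J. Seidel, Equilateral point sets in elliptic geometry, \emph{Indag. Math.} 28 (1966), 335--348.
\bibitem{NV} G. Nebe and B. Venkov, On tight spherical designs, \emph{St. Petersburg Math. J.} 24 (2013), 485--491.
\end{thebibliography}

\end{document}
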